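# The $q$-Division Ring in Higher Rank: Fixed Rings and Reflection Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $k$ be algebraically closed of characteristic zero, and let $q\in k^\times$ not be a root of unity. The $q$-division ring $k_q(x,y)$ is known to be isomorphic to its fixed ring under every finite subgroup of $SL_2(\mathbb Z)$. We study the corresponding question for the $q$-division ring $D$ in $2n$ variables, and find that it is governed by reflections.

For every finite group $G\subset GL_n(\mathbb Z)$ we prove a theorem of Chevalley–Shephard–Todd type. If $G$ is generated by reflections then $D^G\cong D$. If it is not, then $D^G$ is not the division ring of any quantum affine space.

The first statement covers all Weyl groups and all their lattices. The second comes from a topological obstruction which applies to arbitrary finite groups of automorphisms. In particular, the noncommutative Noether and Lüroth problems have negative answers for $D$ already in four variables and index two.

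# 1 Introduction

## 1.1 Overview

Artin's conjecture [Ar] proposes a list of the division rings that occur as function fields of noncommutative surfaces. A natural test of such a list is to ask whether it is closed under taking fixed rings. For $k_q(x,y)$ this has been studied by Alev and Dumas [AD], by Stafford and Van den Bergh [SV, §13.6], and by Fryer [Fr]. In every case they consider, the fixed ring is again a $q$-division ring.

We ask how far this is a general property of $q$-commuting variables. In higher rank, Futorny and Hartwig [FH] obtained a positive answer for the classical Weyl groups acting linearly on a tensor power of the quantum plane. For Weyl algebras, the analogous problem follows the commutative one closely: it has a positive answer for a linear action whose commutative invariants are rational [FS], and counterexamples have been derived from commutative counterexamples [Ti].

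We shall see that $q$-division rings behave differently. The fixed ring of $D$ remembers the quotient of a Euclidean space by $G$, and the topology of this quotient can obstruct an isomorphism even when the commutative invariants are rational. For subgroups of $GL_n(\mathbb Z)$ it is the only obstruction.

The obstruction vanishes in two variables, so our results do not settle Artin's conjecture. Nor do we prove that it is the only obstruction for all finite subgroups of $Sp_{2n}(\mathbb Z)$; see §6.

## 1.2 Notation

**Global Convention.** The field $k$ is algebraically closed of characteristic zero, and $q\in k^\times$ is not a root of unity. We fix a homomorphism $\mathbb Q\to k^\times$, $r\mapsto q^r$, with $q^1=q$. It is injective. All maps of algebras are $k$-linear.

Let $M$ be a lattice of rank $2n$ with a nondegenerate alternating form $\langle\ ,\ \rangle:M\times M\to\mathbb Q$. The *quantum torus* $T_M$ has basis $\{Z^m:m\in M\}$ and multiplication
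$$Z^mZ^{m'}=q^{\langle m,m'\rangle/2}Z^{m+m'}.$$
Its division ring of fractions is the *$q$-division ring* $D_M$. The group $Sp(M)$ acts on $D_M$ by the *monomial automorphisms* $Z^m\mapsto Z^{gm}$. For $M=\mathbb Z^2$ we recover $k_q(x,y)$ with the action of $SL_2(\mathbb Z)$ used in [Fr].

A *quantum Weyl field* is a division algebra generated by elements $z_1,\dots,z_r$ such that $z_iz_j=c_{ij}z_jz_i$ for some $c_{ij}\in k^\times$, and such that the ordered Laurent monomials $z^a$, $a\in\mathbb Z^r$, are linearly independent. The parameters $c_{ij}$ are arbitrary.

An element $g\in Sp(M)$ of finite order is a *symplectic reflection* if $g-1$ has rank $2$.

## 1.3 Results on fixed rings of $D_M$

Our starting point is the following result.

**Theorem 1.1** ([Fr, Chapter 3]). *If $M=\mathbb Z^2$ and $G\subset SL_2(\mathbb Z)$ is finite, then $D_M^G\cong D_M$.*

Our main theorem is as follows.

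**Theorem 1.2** (Theorem 5.1). *Let $G\subset Sp(M)$ be a finite group which stabilizes a Lagrangian subspace $U\subset M\otimes\mathbb Q$. The following are equivalent:*

1. *$G$ acts on $U$ as a group generated by reflections;*
2. *$D_M^G\cong D_M$;*
3. *$D_M^G$ is a quantum Weyl field.*

This includes every finite $G\subset GL(\Lambda)$ acting on $M=\Lambda\oplus\Lambda^*$, that is, on the $q$-difference operators on an algebraic torus.

The implication (3)⇒(1) is a special case of a result about all automorphisms.

**Theorem 1.3** (Corollary 3.3, Theorem 3.5). *The group $\operatorname{Aut}(D_M)$ acts by piecewise linear homeomorphisms on $\mathcal V=\operatorname{Hom}(M,\mathbb R)$, extending the linear action of $Sp(M)$. Let $G\subset\operatorname{Aut}(D_M)$ be any finite group such that $D_M^G$ is a quantum Weyl field. Then $\mathcal V/G$ is homeomorphic to $\mathbb R^{2n}$, and $G$ is generated by elements whose fixed sets in $\mathcal V$ have codimension at most $2$.*

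Thus the result of Stafford and Van den Bergh on the map $x\mapsto x^{-1}$, $y\mapsto y^{-1}$ fails in every higher rank.

**Corollary 1.4** (Corollary 5.2). *If $n\ge2$, the fixed ring of $Z^m\mapsto Z^{-m}$ has index two in $D_M$ and is not a quantum Weyl field.*

Several of our tools have earlier sources.

- The space $\mathcal V/G$ is a noncommutative analogue of the cone over the dual complex of a log Calabi–Yau pair [KX]. The last step in the proof of Theorem 1.3 is the classical covering space argument for orbit spaces [Am].
- The operators in §4 are Macdonald operators at $t=0$. Their eigenfunctions and the duality with the $q$-Toda system are studied in [Io, Ch]. Their relation to quantum cluster coordinates appears in [SS] for general linear groups and in [DK] for classical types. We prove what we need uniformly, for all root systems and lattices.
- Constructing an isomorphism by conjugating with a power series follows the method of Artamonov and Cohn [AC], as used in [Fr].

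# 2 Background Material

## 2.1 Fixed rings and fractions

We use three standard facts.

**(F1)** A division ring $D$ has left dimension at most $|G|$ over $D^G$, for any finite group $G$ of automorphisms [Mo, Chapter 2].

**(F2)** If a finite group $G$ acts on a $k$-algebra $A$ which is an Ore domain, then $A^G$ is Ore and $\operat’name{Frac}(A^G)=\operatorname{Frac}(A)^G$ [Fa].

**(F3)** A domain of finite Gelfand–Kirillov dimension is Ore [KL, Chapter 4]. This applies to every subalgebra of $T_M$.

## 2.2 Monomial valuations

Each $v\in\mathcal V=\operatorname{Hom}(M,\mathbb R)$ defines a valuation on $T_M$ by
$$v\Big(\sum c_mZ^m\Big)=\min\{v(m):c_m\ne0\}.$$
It extends to $D_M$ by $v(a^{-1}b)=v(b)-v(a)$. We call these the *monomial valuations*. For fixed $d\in D_M^\times$, the function $v\mapsto v(d)$ is continuous, and is linear on each cone of a finite fan.

Call $v$ *generic* if it is injective on $M$. Generic points are dense in $\mathcal V$. For generic $v$, each $d\neq 0$ has a unique *leading term* $\operatorname{in}_v(d)=cZ^m$ with $v(d-cZ^m)>v(d)$. The map $\operatorname{in}_v$ is multiplicative.

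## 2.3 Affine root systems and Demazure operators

Let $V$ be a rational vector space with a positive definite form $(\ ,\ )$. Let $R$ and $R'=\{\alpha':\alpha\in R\}$ be reduced root systems spanning $V$, with $\alpha'\in\mathbb Q_{>0}\alpha$. They may be reducible, and they have the same Weyl group $W$.

Write $Q\subset P$ and $Q'\subset P'$ for their root and weight lattices. Choose positive roots $R_+$. Let $P_+$ and $P'_+$ be the dominant weights, and $Q_+$ the monoid generated by $R_+$. We write $\mu\le\nu$ if $\nu-\mu\in Q_+$, and $\nu^*=-w_0\nu$, where $w_0$ is the longest element of $W$.

Give $P\oplus P'$ the form $\langle(\mu,\lambda),(\tilde\mu,\tilde\lambda)\rangle=(\mu,\tilde\lambda)-(\tilde\mu,\lambda)$. Its quantum torus is generated by $X^\mu=Z^{(\mu,0)}$ and $Y^\lambda=Z^{(0,\lambda)}$, with
$$Y^\lambda X^\mu=q^{-(\lambda,\mu)}X^\mu Y^\lambda .$$

Let $k[P]$ be the span of the $X^\mu$, and let $F$ be its fraction field. The group $\widetilde W=P'\rtimes W$ acts faithfully on $F$, the translation $t_\lambda$ acting by $X^\mu\mapsto q^{-(\lambda,\mu)}X^\mu$. Identifying $Y^\lambda$ with $t_\lambda$, we have
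$$\mathcal A:=\bigoplus_{\lambda\in P'}FY^\lambda\ \subset\ F*\widetilde W,\qquad \operatorname{Frac}\mathcal A=D_{P\oplus P'}.$$

The group $\widetilde W$ also acts on affine functions $\mu+c$, with $t_\lambda(\mu+c)=\mu+c-(\lambda,\mu)$. We put $X^{\mu+c}=q^cX^\mu$. The set
$$S=\{\alpha+j(\alpha,\alpha')/2:\alpha\in R,\ j\in\mathbb Z\}$$
is a $\widetilde W$-stable affine root system. We call $\alpha$ the *gradient* of the root displayed. The positive roots $S_+$ are those with $j>0$, or with $j=0$ and $\alpha\in R_+$. Let $a_i$ be the simple roots and $s_i$ the simple reflections.

We recall the following from [Ma, Chapter 2].

- Each $w\in\widetilde W$ has a reduced expression $s_{i_1}\cdots s_{i_l}\pi$, with $\pi S_+=S_+$ and $l=\ell(w)$.
- The roots $s_{i_1}\cdots s_{i_{j-1}}a_{i_j}$ are exactly the $a\in S_+$ with $w^{-1}a\notin S_+$.
- We have $\ell(ws_i)<\ell(w)$ if and only if $wa_i\notin S_+$.
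- For $\lambda,\kappa\in P'_+$, lengths add in the products $w_0t_\lambda$ and $t_\lambda t_\kappa$.

For $a\in S$ put $c(a)=(1-X^{-a})^{-1}$. The *Demazure operators*
$$\partial_i=c(a_i)+c(-a_i)s_i\in F*\widetilde W$$
preserve $k[P]$. They satisfy $\partial_i^2=s_i\partial_i=\partial_i$ and the braid relations [Ku, §8.2]. Hence $\partial_w=\partial_{i_1}\cdots\partial_{i_l}\pi$ is independent of the reduced expression. Moreover $\partial_w\partial_{w'}=\partial_{ww'}$ when lengths add, and $\partial_w\partial_i=\partial_w$ when $\ell(ws_i)<\ell(w)$. The operator $\partial_{w_0}$ projects $F$ onto $F^W$.

# 3 An Obstruction from the Space of Valuations

In this section $D=D_M$. We first show that any system of $q$-commuting generators for a subring of finite index gives coordinates on a quotient of $\mathcal V$. We then identify this quotient for a fixed ring.

## 3.1 Subrings of finite index

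**Lemma 3.1.** *Let $E\subset D$ be a division subalgebra over which $D$ has finite left dimension.*

1. *For each $v\in\mathcal V$, the group $v(E^\times)$ has finite index in $v(M)$. In particular, $v$ is nontrivial on $E$ if $v\ne0$.*
2. *The centre of $E$ is $k$.*

*Proof.* Elements whose values lie in distinct cosets of $v(E^\times)$ are left linearly independent over $E$. This gives (1).

For (2), take $v$ generic. By (1), the exponents of the leading terms of elements of $E^\times$ form a subgroup $M'$ of finite index in $M$. Let $d\ne0$ be central in $E$, with leading term $cZ^m$. Then $Z^m$ commutes with $Z^{m'}$ for all $m'\in M'$, so $m=0$. Thus every nonzero central element has value $0$. As $d-c$ is central and $v(d-c)>0$, we get $d=c$. ∎

**Proposition 3.2.** *Suppose in addition that $E$ is a quantum Weyl field, with generators $z_1,\dots,z_r$. Define*
$$\rho:\mathcal V\to\mathbb R^r,\qquad \rho(v)=(v(z_1),\dots,v(z_r)).$$
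*Then $r=2n$, and $\rho$ is piecewise linear, proper and surjective. For all $v\in\mathcal V$,*
$$v\Big(\sum c_az^a\Big)=\min\{a\cdot\rho(v):c_a\neq0\}.\tag{3.1}$$
*In particular, $\rho(v)$ determines the restriction of $v$ to $E$.*

*Proof.* For generic $v$, let $\varphi_v(a)\in M$ be the exponent of $\operatorname{in}_v(z^a)$. This defines a homomorphism $\varphi_v:\mathbb Z^r\to M$. The commutator of $z^a$ and $z^b$ is a scalar, and taking leading terms identifies it:
$$z^az^b=q^{\langle\varphi_v(a),\varphi_v(b)\rangle}z^bz^a.\tag{3.2}$$

If $\varphi_v(a)=0$, then $z^a$ is central in $E$. It is then a scalar by Lemma 3.1, so $a=0$. Therefore distinct monomials $z^a$ have distinct values. This proves (3.1) for generic $v$, and continuity gives it for all $v$.

For generic $v$ we now have $v(E^\times)=v(\varphi_v(\mathbb Z^r))$. So the injective map $\varphi_v$ has finite cokernel, and $r=2n$.

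If $\rho(v)=0$, then $v$ is trivial on $E$ by (3.1), so $v=0$. Since $\rho$ is continuous and positively homogeneous, it is proper.

Choose a finite fan such that the leading terms of the $z_i$ are constant on the generic points of each maximal cone. On such a cone, $\rho$ is the transpose of $\varphi_v$. By (3.2), the pullback of $\langle\ ,\ \rangle$ along $\varphi_v$ does not depend on $v$. Taking Pfaffians, neither does the nonzero number $\det\varphi_v$.

All preimages under $\rho$ of a general point of its image therefore have the same orientation sign. So the proper map $\rho$ has nonzero degree, and is surjective. ∎

**Corollary 3.3.** *The formula $g\cdot v=v\circ g^{-1}$ defines an action of $\operatorname{Aut}(D)$ on $\mathcal V$ by piecewise linear homeomorphisms.*

*Proof.* Apply Proposition 3.2 with $E=D$ and $z_i=g^{-1}(Z^{m_i})$, where the $m_i$ form a basis of $M$. Equation (3.1) says that $v\circ g^{-1}$ is a monomial valuation, with coordinates $\rho(v)$. ∎

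For $g\in Sp(M)$ this is the contragredient linear action. For any $g$, the fixed set $\mathcal V^g$ is a finite union of polyhedral cones.

## 3.2 Fixed rings

Let $G\subset\operatorname{Aut}(D)$ be finite. By (F1), the preceding results apply to $E=D^G$.

**Lemma 3.4.** *Two points of $\mathcal V$ have the same restriction to $D^G$ if and only if they lie in the same $G$-orbit.*

*Proof.* One direction is clear. Suppose that $v$ and $v'$ agree on $D^G$ but $v'\notin Gv$. By Lemma 3.1, $v\ne0$ and its restriction to $D^G$ is nontrivial.

Let $\Sigma=(Gv\cup Gv')\setminus\{v\}$. Each $u\in\Sigma$ agrees with $v$ on $D^G$, so $u$ is not a nonnegative multiple of $v$. Choose $m_u\in M$ with $v(m_u)>0>u(m_u)$, and put
$$b=\prod_{u\in\Sigma}(1+Z^{m_u})^{-1},$$
with the factors in any order.

Each factor has nonnegative value at every point of $\mathcal V$. Hence $u(b)>0$ for all $u\in\Sigma$. Also $v(b-1)>0$.

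Now let $e=\sum_{g\in G}g(b)\in D^G$, and let $G_v$ be the stabilizer of $v$. We have $v(e-|G_v|)>0$, so $v(e)=0$. On the other hand $v'(e)>0$. This is a contradiction. ∎

**Theorem 3.5.** *If $D^G$ is a quantum Weyl field, then $\mathcal V/G\cong\mathbb R^{2n}$, and $G$ is generated by the elements $g$ with $\operatorname{codim}\mathcal V^g\le2$.*

*Proof.* By Proposition 3.2 and Lemma 3.4, the map $\rho:\mathcal V\to\mathbb R^{2n}$ is a proper continuous surjection whose fibres are the $G$-orbits. It therefore induces a homeomorphism $\mathcal V/G\to\mathbb R^{2n}$.

Let $H$ be the normal subgroup generated by the $g$ with $\operatorname{codim}\mathcal V^g\le2$, and put
$$B=\bigcup_{g\notin H}\mathcal V^g.$$
This set is $G$-stable. Both $B$ and $\rho(B)$ are finite unions of polyhedral cones of codimension at least $3$. By general position, $\mathcal V\setminus B$ is connected and $\mathbb R^{2n}\setminus\rho(B)$ is simply connected.

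Every point of $\mathcal V\setminus B$ has its stabilizer in $H$. So $G/H$ acts freely on $(\mathcal V\setminus B)/H$, and
$$(\mathcal V\setminus B)/H\longrightarrow(\mathcal V\setminus B)/G\cong\mathbb R^{2n}\setminus\rho(B)$$
is a connected covering of degree $|G/H|$. It must be trivial, so $G=H$. ∎

# 4 Fixed Rings of Weyl Groups

We now prove that a Weyl group has fixed ring isomorphic to $D_M$. Until §4.4 we take $M=P\oplus P'$, with the notation of §2.3.

We construct generators of the fixed ring in §4.1 and conjugate them by a power series in §4.2. The essential point, proved in §4.3, is that the conjugates are finite sums.

## 4.1 Generators for the fixed ring

The automorphisms of $F$ that are trivial on $F^W$ are the elements of $W$. Since $\widetilde W$ acts faithfully on $F$, it follows that for $w\in W$,
$$t_\kappa|_{F^W}=wt_\lambda|_{F^W}\iff\kappa=w\lambda.\tag{4.1}$$
In particular, the maps $t_\lambda|_{F^W}$ are distinct. By Dedekind's lemma, an element of $\mathcal A$ is determined by its action on $F^W$.

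The next lemma is a standard argument from the theory of Galois rings [FO].

**Lemma 4.1.** *For each $\lambda\in P'_+$, let $L_\lambda\in\mathcal A^W$ have nonzero coefficient of $Y^\lambda$. Then $F^W$ and the $L_\lambda$ generate $\mathcal A^W$.*

*Proof.* Let $F^W\otimes_kF^W$ act on $\mathcal A$ by left and right multiplication. On $FY^\lambda$ it acts through the homomorphism
$$\theta_\lambda:F^W\otimes_k F^W\to F,\qquad f\otimes g\mapsto f\,t_\lambda(g).$$

The image of $\theta_\lambda$ is an intermediate field of $F/F^W$. By (4.1) it is $F^{W_\lambda}$, where $W_\lambda$ is the stabilizer of $\lambda$. By Galois theory and (4.1), the maximal ideals $\ker\theta_\lambda$ and $\ker\theta_\kappa$ coincide exactly when $\kappa\in W\lambda$.

The $Y^\lambda$-coefficient of an invariant element lies in $F^{W_\lambda}$, and it determines all the coefficients on the orbit $W\lambda$. By the Chinese remainder theorem, the bimodule generated by $L_\lambda$ therefore contains every invariant element supported on $W\lambda$. Such elements span $\mathcal A^W$ as $\lambda$ varies. ∎

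We now choose the $L_\lambda$. For $\lambda\in P'_+$ write
$$\partial_{w_0t_\lambda}=\sum_{\kappa\in P',\,w\in W}f_{\kappa,w}\,t_\kappa w,\qquad\text{and put}\qquad L_\lambda=\sum_{\kappa,w}f_{\kappa,w}Y^\kappa .$$
These two operators agree on $F^W$. The first preserves $F^W$ and $k[P]^W$, so the second does too. Since elements of $\mathcal A$ are determined by their action on $F^W$, we have $L_\lambda\in\mathcal A^W$.

We expand coefficients in negative powers of the positive roots. Let $\widehat T$ be the ring of formal sums $\sum_\mu X^\mu f_\mu$, where each $f_\mu$ is a Laurent polynomial in the $Y^\lambda$ and the support lies in a finite union of sets $\mu_0-Q_+$. Then
$$c(a)=\sum_{j\ge0}X^{-ja}\quad\text{or}\quad c(a)=-\sum_{j\ge1}X^{ja},\tag{4.2}$$
according as the gradient of $a$ is positive or negative. These expansions embed in $\widehat T$ the subring of $\mathcal A$ generated by $T_M$ and the $c(a)$.

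**Lemma 4.2.** *For $\lambda,\kappa\in P'_+$ we have $L_\lambda L_\kappa=L_{\lambda+\kappa}$. In $\widehat T$,*
$$L_\lambda=Y^\lambda+\sum_{\beta>0}X^{-\beta}u_\beta,$$
*where each $u_\beta$ is a linear combination of the $Y^{\eta}$ with $\eta\in\lambda+Q'$.*

*Proof.* For a simple root $\alpha_i$ of $R$, the affine root $w_0t_\lambda(\alpha_i)=w_0\alpha_i-(\lambda,\alpha_i)$ is not positive. Hence $\partial_{w_0t_\lambda}\partial_{w_0}=\partial_{w_0t_\lambda}$, and
$$\partial_{w_0t_\lambda}\partial_{w_0t_\kappa}=\partial_{w_0}\partial_{t_\lambda}\partial_{t_\kappa}=\partial_{w_0t_{\lambda+\kappa}}.$$
This proves the first statement.

For the second, concatenate reduced expressions for $w_0$ and $t_\lambda$ and expand the corresponding product of Demazure operators. The terms are indexed by subwords. Let $u$ be the product of the reflections retained before a letter $s_i$. That letter contributes the factor $c(ua_i)$ if it is omitted, and $c(-ua_i)$ if it is retained.

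By (4.2), exactly one subword has a coefficient with nonzero constant term, and this constant term is $1$. In that subword a letter is retained precisely when $ua_i$ has negative gradient. Thus every letter of $w_0$ is omitted.

Since $t_\lambda^{-1}(\alpha+c)=\alpha+c+(\lambda,\alpha)$, a positive affine root made negative by $t_\lambda^{-1}$ has negative gradient. By induction along the word, every letter of $t_\lambda$ is therefore retained. This gives the term $Y^\lambda$.

Finally, every subword gives an element of $t_\lambda(Q'\rtimes W)$, which proves the assertion about the exponents $\eta$. ∎

In particular, the $L_\lambda$ satisfy the hypothesis of Lemma 4.1.

## 4.2 The conjugating element

Fix a strictly dominant $\lambda_0\in P'_+$. Then $q^{(\lambda_0,\beta)}\neq1$ for all $\beta>0$.

**Proposition 4.3.** *There is a unit $z=1+\sum_{\beta>0}X^{-\beta}z_\beta\in\widehat T$, with each $z_\beta$ in the span of $\{Y^\eta:\eta\in Q'\}$, such that*
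$$z^{-1}L_\lambda z=Y^\lambda\qquad\text{for all }\lambda\in P'_+.$$

*Proof.* The coefficient of $X^{-\beta}$ in $L_{\lambda_0}z-zY^{\lambda_0}$ is
$$(q^{(\lambda_0,\beta)}-1)Y^{\lambda_0}z_\beta+(\text{terms involving only }z_\gamma\text{ with }\gamma<\beta),$$
where $z_0=1$. We can therefore solve $L_{\lambda_0}z=zY^{\lambda_0}$ recursively. By Lemma 4.2, the solution has the stated form.

For any $\lambda\in P'_+$, the series $z^{-1}L_\lambda z$ is supported in $-Q_+$ and commutes with $Y^{\lambda_0}$. It must equal its term of $X$-degree $0$, which is $Y^\lambda$. ∎

The ring $\widehat T$ acts on formal sums $\sum c_\mu X^\mu$ with the same support condition. For $\nu\in P_+$, let $\sigma_\nu=\sum_{\mu\in W\nu}X^\mu$.

By Lemma 4.2, $L_{\lambda_0}$ is triangular on the basis $\{\sigma_\nu\}$ of $k[P]^W$, with diagonal entries $q^{-(\lambda_0,\nu)}$. These entries are distinct for distinct comparable weights. So there is a basis of eigenvectors
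$$p_\nu\in\sigma_\nu+\sum_{\kappa<\nu}k\,\sigma_\kappa .$$

The series $z^{-1}p_\nu$ is an eigenvector of $Y^{\lambda_0}$, is supported in $\nu-Q_+$, and has top term $X^\nu$. It therefore equals $X^\nu$. Hence
$$p_\nu=z(X^\nu),\qquad L_\lambda p_\nu=q^{-(\lambda,\nu)}p_\nu\quad(\lambda\in P'_+).\tag{4.3}$$

## 4.3 The conjugates are finite sums

**Proposition 4.4.** *For $\mu\in P_+$ there are Laurent polynomials $h_\beta$ in the $Y^\lambda$ such that*
$$z^{-1}\sigma_\mu z=X^\mu+\sum_{0<\beta\le\mu+\mu^*}X^{\mu-\beta}h_\beta .$$
*In particular, $z^{-1}\sigma_\mu z\in T_M$.*

*Proof.* We have $z^{-1}\sigma_\mu z=\sum_{\beta\ge0}X^{\mu-\beta}h_\beta$ with $h_0=1$. We must show that $h_\beta=0$ unless $\beta\le\mu+\mu^*$.

*Step 1: reduction to an indeterminate $q$.* For a suitable integer $N$, the constructions above involve only integral powers of $q^{1/N}$ and division by elements $q^{j/N}-1$ with $j\ne0$. They commute with specialization. We may therefore work over $\mathbb Q(q^{1/N})$, with $q$ an indeterminate.

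*Step 2: a bilinear form.* The product
$$\Delta=\prod_{a\in S_+}(1-X^a)$$
converges $q$-adically. For Laurent polynomials $f,g$, let $[f,g]\in\mathbb Q(\!(q^{1/N})\!)$ be the coefficient $\operatorname{CT}(fg\Delta)$ of $X^0$.

The group $\widetilde W$ acts termwise on formal sums in the $X^\mu$, and preserves $\operatorname{CT}$. Write $\Delta=(1-X^{a_i})\Delta_i$. The reflection $s_i$ permutes $S_+\setminus\{a_i\}$, so it fixes $\Delta_i$. Thus
$$[\partial_if,g]=\operatorname{CT}\big((s_i(f)\,g-X^{a_i}fg)\Delta_i\big)$$
is symmetric in $f$ and $g$. Each $\pi$ with $\pi S_+=S_+$ fixes $\Delta$. It follows that $\partial_w$ has adjoint $\partial_{w^{-1}}$.

Since $(w_0t_\lambda)^{-1}=w_0t_{\lambda^*}$, the adjoint of $L_\lambda$ on $W$-invariant Laurent polynomials is $L_{\lambda^*}$. By (4.3),
$$[p_\nu,p_\kappa]=0\quad\text{unless }\kappa=\nu^*.\tag{4.4}$$

At $q=0$, the product $\Delta$ becomes $\prod_{\alpha\in R_+}(1-X^\alpha)$. The Weyl characters then satisfy $[\chi_\kappa,\chi_{\eta^*}]=\delta_{\kappa\eta}$. So the form pairs the span of $\{\chi_\kappa:\kappa\le\nu\}$ nondegenerately with the span of $\{\chi_{\kappa^*}:\kappa\le\nu\}$. Together with (4.4), this gives $[p_\nu,p_{\nu^*}]\ne0$.

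*Step 3: the bound.* For $\nu\in P_+$ write
$$\sigma_\mu p_\nu=\sum_{\kappa\le\nu+\mu}b_\kappa p_\kappa.$$
Then
$$b_\kappa[p_\kappa,p_{\kappa^*}]=[p_\nu,\sigma_\mu p_{\kappa^*}].$$
The polynomial $\sigma_\mu p_{\kappa^*}$ involves only the $p_\eta$ with $\eta\le\kappa^*+\mu$. So $b_\kappa\ne0$ implies $\nu^*\le\kappa^*+\mu$, that is, $\nu\le\kappa+\mu^*$.

By (4.3),
$$\sum_{\beta\ge0}h_\beta(\nu)X^{\nu+\mu-\beta}=z^{-1}(\sigma_\mu p_\nu)=\sum_\kappa b_\kappa X^\kappa,$$
where $h_\beta(\nu)$ denotes evaluation at $Y^\lambda=q^{-(\lambda,\nu)}$. Hence, unless $\beta\le\mu+\mu^*$, we have $h_\beta(\nu)=0$ for every $\nu\in P_+$.

The functions $\nu\mapsto q^{-(\lambda,\nu)}$ are distinct characters of the monoid $P_+$, so they are linearly independent. Therefore $h_\beta=0$. ∎

**Example 4.5.** In rank one, let $X$ and $Y$ correspond to the fundamental weights, scaled so that $XY=qYX$. The basic operator is
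$$L=(1-X^{-2})^{-1}Y+(1-X^2)^{-1}Y^{-1}.$$
The $p_\nu$ are the continuous $q$-Hermite polynomials with base $q^2$. Their three-term recurrence reads
$$z^{-1}(X+X^{-1})z=X+X^{-1}(1-Y^{-2}),\qquad\text{while}\qquad z^{-1}Lz=Y.$$
This recovers the result of [SV, §13.6].

## 4.4 Arbitrary lattices

We return to a general lattice $M$. It need not split as a sum of two $G$-stable sublattices.

**Lemma 4.6.** *Let $G\subset Sp(M)$ be finite, and suppose it acts as a reflection group on a Lagrangian subspace $U\subset M\otimes\mathbb Q$. Then there are root systems $R,R'$ as in §2.3, with $W=G$, and a symplectic lattice $M_0$ with trivial action, such that*
$$Q\oplus Q'\ \subset\ M\ \subset\ \widetilde M:=(P\oplus P')\perp M_0 .$$
*The inclusions respect the forms and the action of $G$, and $\widetilde M/M$ is finite.*

*Proof.* As a $G$-module, $M\otimes\mathbb Q\cong U\oplus U^*$. So $G$ acts faithfully on $U$, and is a product of irreducible Weyl groups $W_i$. Let $V_i$ be their reflection representations, which are absolutely irreducible and self-dual.

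We obtain an orthogonal decomposition
$$M\otimes\mathbb Q=(M\otimes\mathbb Q)^G\oplus\bigoplus_iV_i\otimes\mathbb Q^2.$$
On $V_i\otimes\mathbb Q^2$, the form is the product of an invariant definite form on $V_i$ and an alternating form on $\mathbb Q^2$.

Fix $i$, and choose any root system in $V_i$ with Weyl group $W_i$. For a root $\gamma$, write
$$M\cap(\mathbb Q\gamma\otimes\mathbb Q^2)=\gamma\otimes N_\gamma.$$
The lattice $N_\gamma$ depends only on the $W_i$-orbit of $\gamma$, and there are at most two orbits. By the elementary divisor theorem, there is a basis $e,f$ of $\mathbb Q^2$ in which all the $N_\gamma$ are diagonal. Thus
$$\gamma\otimes N_\gamma=\mathbb Z(\alpha\otimes e)\oplus\mathbb Z(\alpha'\otimes f)$$
for positive multiples $\alpha,\alpha'$ of $\gamma$. Interchanging $e$ and $f$ if necessary, the form $(\mu,\lambda)=\langle\mu\otimes e,\lambda\otimes f\rangle$ is positive definite.

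Let $R$ and $R'$ consist of all the $\alpha$ and all the $\alpha'$, for all $i$. For $m\in M$ we have $(1-s_\gamma)m\in\gamma\otimes N_\gamma$. This says that the $e$-component of $m$ pairs integrally with $\alpha^\vee$, and its $f$-component pairs integrally with $(\alpha')^\vee$.

Applied to the elements $\alpha\otimes e$ and $\alpha'\otimes f$ themselves, this shows that $R$ and $R'$ are root systems. Applied to all $m$, it gives $M\subset\widetilde M$, where $M_0$ is the projection of $M$ to $(M\otimes\mathbb Q)^G$. The remaining assertions hold by construction. ∎

**Theorem 4.7.** *Under the hypotheses of Lemma 4.6, $D_M^G\cong D_M$.*

*Proof.* We first treat $\widetilde M$. Let $\mathcal B_0\subset\mathcal A^W$ be the algebra generated by the $L_\lambda$ and the $\sigma_\mu$, and put $\mathcal B=\mathcal B_0\otimes T_{M_0}$.

By Propositions 4.3 and 4.4, conjugation by $z^{-1}$ on the first factor gives an injective homomorphism
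$$\Phi:\mathcal B\longrightarrow T_{P\oplus P'}\otimes T_{M_0}=T_{\widetilde M}.$$
By (F3), $\mathcal B$ is an Ore domain. So $\operatorname{Frac}\mathcal B$ is the division subalgebra of $D_{\widetilde M}^W$ that it generates, and $\Phi$ extends to it.

This division subalgebra contains $F^W$. By Lemma 4.1 it contains $\mathcal A^W\otimes T_{M_0}=(\mathcal A\otimes T_{M_0})^W$. By (F2), it is all of $D_{\widetilde M}^W$.

The image of $\Phi$ contains $T_{M_0}$ and the $Y^\lambda$ for $\lambda\in P'_+$, hence all the $Y^\lambda$. In the finite sum of Proposition 4.4, each term is an eigenvector for conjugation by $Y^{\lambda_0}$. The eigenvalue of $X^\mu$ differs from all the others. Applying a polynomial in this conjugation shows that $X^\mu$ lies in the image, for every $\mu\in P_+$. Thus
$$\Phi:D_{\widetilde M}^W\xrightarrow{\ \sim\ }D_{\widetilde M}.$$

Finally, let $A=\operatorname{Hom}(\widetilde M/M,k^\times)$ act on $D_{\widetilde M}$ by $Z^m\mapsto\chi(m)Z^m$ for $\chi\in A$. Its fixed ring is $D_M$. This action commutes with $W$, because $wm-m\in Q\oplus Q'\subset M$ for all $m\in\widetilde M$.

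The series $z$ involves only exponents in $Q\oplus Q'$, so it is fixed by $A$. Hence $\Phi$ is $A$-equivariant. Taking $A$-invariants gives $D_M^W\cong D_M$. ∎

# 5 Consequences

We can now prove the main theorem.

**Theorem 5.1.** *The three conditions of Theorem 1.2 are equivalent.*

*Proof.* Theorem 4.7 gives (1)⇒(2), and (2)⇒(3) is clear.

Assume (3). As $M\otimes\mathbb Q\cong U\oplus U^*$, each $g\in G$ satisfies
$$\operatorname{codim}\mathcal V^g=2\operatorname{rank}(g|_U-1).$$
By Theorem 3.5, $G$ is generated by elements acting on $U$ as reflections. ∎

**Corollary 5.2.** *Let $n\geq2$, and let $\tau(Z^m)=Z^{-m}$. Then $D_M^\tau$ has index two in $D_M$ and is not a quantum Weyl field. Neither is $\operatorname{Frac}(D_M^\tau\otimes D_{M'})$, for any symplectic lattice $M'$.*

*Proof.* The index is two because $D_M$ is the sum of the two eigenspaces of $\tau$. By (F2), the last ring in the statement is the fixed ring of $(-1,1)$ acting on $D_{M\perp M'}$. This element has fixed set of codimension $2n>2$, so Theorem 3.5 applies. The case $M'=0$ gives the first assertion. ∎

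The corresponding commutative fixed field is rational. Indeed, in the coordinates $u_i=(x_i-1)/(x_i+1)$, inversion becomes $u_i\mapsto-u_i$. So this obstruction is invisible in the underlying commutative field.

Combining our results with Theorem 1.1 also treats some groups with no invariant Lagrangian subspace.

**Corollary 5.3.** *Let $\Gamma\subset SL_2(\mathbb Z)$ be finite, and let $G=\Gamma\wr S_n$ act on $M=(\mathbb Z^2)^{\perp n}$. Then $D_M^G\cong D_M$.*

*Proof.* Put $D=k_q(x,y)$. By (F2), $D_M^{\Gamma^n}=\operatorname{Frac}\big((D^\Gamma)^{\otimes n}\big)$. Applying Theorem 1.1 to each factor identifies this ring with $D_M$, equivariantly for $S_n$. Now apply Theorem 4.7 to $S_n$. ∎

**Remark 5.4.** Lemma 4.1 also applies to the Macdonald operators with arbitrary parameter $t$ [Ma, Chapter 4]. So the division ring generated by these operators and the invariant Laurent polynomials is $D_{P\oplus P'}^W$. By Theorem 4.7 it is a quantum Weyl field, for every reduced root system. This is the quantum Gelfand–Kirillov property for these rings of operators.

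# 6 Open Questions

1. Let $G\subset Sp(M)$ be finite and generated by symplectic reflections. Must $D_M^G\cong D_M$? Theorem 3.5 shows that the hypothesis is necessary. Theorem 4.7 and Corollary 5.3 show that it is sufficient for Weyl groups and for wreath products. We have not treated the other crystallographic complex reflection groups, such as $G_4$ acting in four variables.

2. Let $H\subset G$ be the subgroup defined in the proof of Theorem 3.5. Does the isomorphism class of $D_M^G$ determine $G/H$? When $H$ is trivial, does it determine the action of $G$ up to conjugacy?

3. If $E\subset D_M$ is a quantum Weyl field of finite index, Proposition 3.2 attaches to it a piecewise linear surjection $\mathbb R^{2n}\to\mathbb R^{2n}$. Which maps arise in this way?
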